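\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\title[Singular integrals with rough radial factors]{The exact $L^p$ range for singular integrals with rough radial factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singular integrals along surfaces with a radial factor in $\Delta_s$, $1<s<2$, are known to be bounded on $L^p$ for $|1/p-1/2|<1/s'$. We show that the exact range is $|1/p-1/2|\le 1/s'$, both for convex surfaces of revolution with kernels in $L\log L$ and for R.~Fefferman's singular integral with kernels in $H^1$. We also find all polynomial surfaces for which the restriction on $p$ can be dropped. The endpoint estimate comes from a vector valued inequality on the line, whose proof uses additive combinatorics.
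\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\sigma$ be the surface measure on $S^{n-1}$, and let $\Omega\in L^1(S^{n-1})$ have integral zero. For $s>1$, the space $\Delta_s$ of functions on $(0,\infty)$ is defined by the norm
$$\|h\|_{\Delta_s}=\sup_{j\in\Z}\Big(\int_{2^j}^{2^{j+1}}|h(t)|^s\,dt/t\Big)^{1/s}.$$
Given a mapping $\Phi:\R^n\to\R^d$, put
\begin{equation}
Tf(x)=\mathrm{p.v.}\int_{\R^n}f(x-\Phi(y))\,h(|y|)\,\Omega(y/|y|)\,|y|^{-n}\,dy .
\end{equation}
The case $\Phi(y)=y$ was introduced by R.~Fefferman \cite{F}.

By a cap we mean a spherical cap no larger than a hemisphere, or the whole sphere. An atom is a function with integral zero which is supported in a cap $B$ and bounded by $1/\sigma(B)$. The $\ell^1$ combinations of atoms form the Hardy space $H^1$ of kernels with integral zero. It contains every $\Omega\in L\log L$. By a \emph{convex surface of revolution} we mean a mapping $\Phi(y)=(y,\Gamma(|y|))$, where $\Gamma:[0,\infty)\to\R$ is convex and strictly increasing and $\Gamma(0)=0$. Let $1/s+1/s'=1$. The following is known.

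\begin{theorema}
Suppose that $\Phi$ is a polynomial mapping and $\Omega\in H^1$, or that $\Phi$ is a convex surface of revolution and $\Omega\in L\log L$. If $|1/p-1/2|<\min(1/s',1/2)$, then the $L^p$ norm of $T$ is at most $C\|h\|_{\Delta_s}\|\Omega\|$, with the respective norm of $\Omega$.
\end{theorema}

The first case is the theorem of Fan and Pan \cite{FP}. The second is due to Al-Salman and Pan \cite{AP} when $\Gamma\in C^2$ (see also \cite{KWWZ}). Sato \cite{S2} extended it to non-isotropic dilations and to all $\Gamma$ with bounded maximal function. Since $h$ can be replaced by any function of smaller or equal modulus, the $L^2$ bound shows that the multiplier of $T$ is an absolutely convergent integral in $|y|$. So $T$ is the strong limit in $L^2$ of its truncations.

The range of $p$ in Theorem A shrinks to $p=2$ as $s\to1$. No restriction is needed when $\Phi(y)=y$ and $\Omega\in L\log L$ (see \cite[Theorem 4]{S2}), and as far as we know it was undecided whether one is ever needed. We show that it is, and that in the basic cases Theorem A misses exactly the two endpoints. From now on $1<s<2$, and we consider the condition
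\begin{equation}\label{range}
|1/p-1/2|\le 1/s'.
\end{equation}

\begin{theorem}
Let $\Phi$ be a convex surface of revolution and let $\Omega\in L\log L$, $\Omega\ne0$.
\begin{enumerate}
\item If $h\in\Delta_s$ and \eqref{range} holds, then $T$ is bounded on $L^p$.
\item There is $h\in\Delta_s$ such that $T$ is unbounded on $L^p$ whenever \eqref{range} fails.
\end{enumerate}
\end{theorem}

Part (2) applies, for instance, to the paraboloid with $\Omega(\theta)=\theta_1$. For polynomial mappings we exclude those which are radial, since then $T=0$.

\begin{theorem}
Let $\Phi$ be a polynomial mapping which is not radial.
\begin{enumerate}
\item Suppose that $\Phi(ty)=t^m\Phi(y)$ for some $m\ge1$. If $\Omega\in H^1$, $h\in\Delta_s$ and \eqref{range} holds, then $T$ is bounded on $L^p$.
\item Whether or not $\Phi$ is homogeneous, there are $\Omega\in H^1$ and $h\in\Delta_s$ such that $T$ is unbounded on $L^p$ whenever \eqref{range} fails.
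\end{enumerate}
\end{theorem}

Thus Fefferman's operator distinguishes $H^1$ from $L\log L$: its range is \eqref{range} for the first class and $1<p<\infty$ for the second.

For $L\log L$ kernels the answer depends on the polynomial. Assume $\Phi(0)=0$. We call $\Phi$ \emph{resonant} if for some nonzero polynomial of the form $\langle\eta,\Phi\rangle$ the homogeneous part of highest degree, or that of lowest degree, is radial.

\begin{theorem}
Let $\Phi$ be a polynomial mapping which is not radial, with $\Phi(0)=0$.
\begin{enumerate}
\item If $\Phi$ is not resonant, $\Omega\in L\log L$ and $h\in\Delta_s$, then $T$ is bounded on $L^p$ for all $p\in(1,\infty)$.
\item If $\Phi$ is resonant, there are $\Omega\in C^\infty$ and $h\in\Delta_s$ such that $T$ is unbounded on $L^p$ whenever \eqref{range} fails.
\end{enumerate}
\end{theorem}

For odd $\Phi$, part (1) is known (see \cite{AP,S1}). We do not decide whether the two endpoints of \eqref{range} are admissible for every inhomogeneous polynomial mapping.

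The main work lies in the endpoint estimates, which rest on the next theorem. We call a finite sequence of intervals $J_k\subset\R$ \emph{separated} if $J_k\subset[-|J_{k+1}|/4,|J_{k+1}|/4]$ for all $k$.

\begin{theorem}
Let $1/p=1/s-1/2$. Suppose that $\{J_k\}$ is separated, $\nu_k$ is supported in $J_k$ and $\|\nu_k\|_s\le|J_k|^{-1/s'}$. Then
$$\Big\|\Big(\sum|\nu_k*f_k|^2\Big)^{1/2}\Big\|_{L^p(\R)}\le C_s\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_{L^p(\R)}.$$
\end{theorem}

The usual proof of such an inequality by a maximal function would require the Hardy--Littlewood maximal operator to be bounded on $L^1$. We use instead the fact that a function which nearly attains equality in Young's inequality has additive structure, and that such structure cannot change its behavior at many different scales.

Section 2 derives the positive parts of Theorems 1--3, assuming Theorem 4. Section 3 contains the counterexamples, and Theorem 4 is proved in Section 4. We write $e(u)=e^{2\pi iu}$. The positive constants $C$, $c$, $\epsilon$, $\kappa$ may change from line to line.

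\section{Proofs of the $L^p$ estimates}

We follow the scheme of Duoandikoetxea and Rubio de Francia \cite{DR}, with a lacunarity adapted to $\Omega$ as in \cite{AP,S1,S2}. It is enough to prove uniform bounds for $h$ with compact support in $(0,\infty)$.

Let $N\ge1$ be an integer. We consider kernels $\Omega$ which are supported in a cap $B$ and satisfy
\begin{equation}\label{block}
\|\Omega\|_{1+1/N}\le\sigma(B)^{-1/(N+1)},
\end{equation}
so that $\|\Omega\|_1\le1$. An atom is such a kernel with $N=1$. A kernel in $L\log L$ equals $\sum c_N\Omega_N$, where $\sum N|c_N|<\infty$, and $\Omega_N$ has integral zero and satisfies \eqref{block} with $B=S^{n-1}$ (see \cite[Section 3]{S2}). Hence it suffices to bound $T$ by $CN\|h\|_{\Delta_s}$ under \eqref{block}, with $B=S^{n-1}$ in Theorems 1 and 3.

Put $\beta=2^N$. Splitting $h$ into $N$ parts, we may assume that it is supported in the intervals $[t_k,2t_k]$, where $t_k=2^i\beta^k$ and $i$ is fixed. We must then find a bound independent of $N$. Write $Tf=\sum\sigma_k*f$, where $\sigma_k$ corresponds to $t_k\le|y|\le2t_k$.

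\begin{lemma}\label{osc}
Let $Q_1,\dots,Q_D$ be real polynomials of degree at most $D$. Let $\Omega$ be supported in $B$ and satisfy \eqref{block}; no cancellation is assumed. Then for each $j$
$$\int_1^2\Big|\int e\Big(-\sum_it^iQ_i(\theta)\Big)\Omega(\theta)\,d\sigma(\theta)\Big|^2dt\le C(\osc_BQ_j)^{-\epsilon/(N+1)},$$
where $\osc_B$ is the oscillation on $B$, and $C$, $\epsilon$ depend only on $n$ and $D$.
\end{lemma}

\begin{proof}
Expand the square. By van der Corput's lemma the integral in $t$ is at most $C\min(1,|Q_j(\theta)-Q_j(\theta')|^{-1/D})$. H\"older's inequality then gives the bound
$$C\Big(\sigma(B)^{-2}\iint_{B\times B}|Q_j(\theta)-Q_j(\theta')|^{-\epsilon}\,d\sigma\,d\sigma\Big)^{1/(N+1)}.$$
For a polynomial $R$ of bounded degree and small $\epsilon$, the mean of $|R|^{-\epsilon}$ on a product of balls is at most $C(\sup|R|)^{-\epsilon}$ (see \cite{RS}). If $B\ne S^{n-1}$, we apply this after stereographic projection, which turns $Q_j(\theta)-Q_j(\theta')$ into a polynomial divided by a function comparable to $1$. If $B=S^{n-1}$, we use products of hemispheres; the supremum norms on these are equivalent by finite dimensionality.
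\end{proof}

\begin{proof}[Proof of Theorems $1$ $(1)$ and $2$ $(1)$]
By duality and interpolation we may take $1/p=1/s-1/2$. In Theorem 2 we use $t^m$ as a new radial variable, which changes $\|h\|_{\Delta_s}$ by a bounded factor. The surface is then $tP(\theta)$, where $P=\Phi$. In Theorem 1 it is $(tP(\theta),\Gamma(t))$, where $P(\theta)=\theta$. Put
$$\tau(\xi)=\int e(-\langle\xi,P(\theta)\rangle)\Omega(\theta)\,d\sigma(\theta).$$
After a linear change of variables, the seminorm $\osc_B\langle\xi,P\rangle$ is comparable to $|\xi'|$, where $\xi'$ consists of some of the coordinates of $\xi$. The constants depend only on the dimension, and $\xi'=\xi$ in Theorem 1. Factoring out $e(-t\langle\xi,P(\theta_0)\rangle)$ for some $\theta_0\in B$, we see that $t\mapsto|\tau(t\xi)|$ is Lipschitz with constant $C|\xi'|$. It vanishes at $t=0$.

Take Littlewood--Paley operators $S_l$ in the variable $\xi'$, with $\sum S_l^2=I$ and with multipliers supported in $\beta^{-1}\le t_l|\xi'|\le\beta$. They can be chosen to satisfy the Mikhlin estimates uniformly in $\beta$. Then $T=\sum_jT_j$, where
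$$T_jf=\sum_kS_{k-j}(\sigma_k*S_{k-j}f).$$
Fix $j$ and put $\delta=\beta^{-2|j|-2}$. Divide $[t_k,2t_k]$ into intervals $J$ of length $\delta t_k$, and define
$$\|h\|_{s,r}=\sup_k\Big(\delta\sum_{J\subset[t_k,2t_k]}\Big(\frac1{|J|}\int_J|h|^s\Big)^{r/s}\Big)^{1/r}.$$
We prove the estimates
\begin{align}
\|T_jf\|_2&\le C2^{-\epsilon|j|}\|h\|_{1,2}\|f\|_2,\label{L2}\\
\|T_jf\|_p&\le C(1+|j|)\|h\|_{s,1}\|f\|_p,\label{Lp}
\end{align}
the second for every $s\in(1,2)$ and $1/p=1/s-1/2$.

These suffice. Indeed, write $1/s=\vartheta+(1-\vartheta)/s_1$, with $\vartheta>0$ so small that $s_1<2$ and $1/r:=1-\vartheta/2\ge1/s$. Apply bilinear complex interpolation for mixed norms \cite[Theorems 4.4.1 and 5.1.2]{BL} to \eqref{L2} and to \eqref{Lp} for $s_1$. It bounds $T_j$ on $L^p$ by $C(1+|j|)2^{-\vartheta\epsilon|j|}\|h\|_{s,r}$. Since $\|h\|_{s,r}\le\|h\|_{s,s}\le C\|h\|_{\Delta_s}$, we can sum in $j$.

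To prove \eqref{L2}, note that
$$|\hat\sigma_k|\le\|h\|_{1,2}\Big(\delta\sum_J\sup_{t\in J}|\tau(t\xi)|^2\Big)^{1/2}.$$
We need this where $\beta^{j-1}\le t_k|\xi'|\le\beta^{j+1}$. For $j\le1$ the last factor is at most $C\min(1,\beta^{j+1})$. For $j\ge2$ the Lipschitz bound and Lemma \ref{osc} show that it is at most
$$C\delta\beta^{j+1}+\Big(\int_1^2|\tau(tt_k\xi)|^2dt\Big)^{1/2}\le C2^{-\epsilon j}.$$
Plancherel's theorem gives \eqref{L2}.

To prove \eqref{Lp}, let $\|h\|_{s,1}=1$ and restrict $k$ to a residue class modulo $2|j|+7$. Successive numbers $t_k$ now have ratio at least $32/\delta$. By the Littlewood--Paley inequalities it is enough to show that
\begin{equation}\label{vv}
\Big\|\Big(\sum|\sigma_k*g_k|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum|g_k|^2\Big)^{1/2}\Big\|_p,\qquad g_k=S_{k-j}f.
\end{equation}
Inequalities of this form are preserved when we take a convex combination of kernels separately for each $k$. So we may assume that, on $[t_k,2t_k]$, $h$ is supported in just one of the intervals $J$, say $J_k$, and has $L^s$ mean at most $1/\delta$ there. Then $\nu_k(t)=|h(t)|\chi_{J_k}(t)/t$ satisfies $\|\nu_k\|_s\le|J_k|^{-1/s'}$, and $\{J_k\}$ is separated. In the case of Theorem 2, \eqref{vv} follows by applying Theorem 4 on the lines parallel to $P(\theta)$ and integrating against $|\Omega|\,d\sigma$.

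In the case of Theorem 1, $\hat g_k$ is supported in $|\xi|\le1/|J_k|$. Take a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$. For $t\in J_k$ we have
\begin{align*}
|g_k(x-t\theta,z)|&=\Big|\int g_k(x-u\theta,z)\,\varphi\Big(\frac{t-u}{|J_k|}\Big)\frac{du}{|J_k|}\Big|\\
&\le C\sum_{i\ge0}\frac{2^{-i}}{|2^iJ_k|}\int_{2^iJ_k}|g_k(x-u\theta,z)|\,du,
\end{align*}
where $2^iJ_k$ is the concentric dilate. For each $i$ these intervals are separated, so Theorem 4 applies to the averages. It remains to treat convolution in $z$ with the image of $\nu_k\,dt$ under $\Gamma$.

Write $J_k=[a,a+\ell]$ and $G(t)=\Gamma(t)-\Gamma(a-\ell)$. Define $u_i$, $i\ge-1$, by $G(u_i)=2^iG(a)$. For those $i\ge0$ with $u_i<a+\ell$, put $I_i=[u_i,u_{i+1}]$. By convexity, $\Gamma'\ge|\Gamma(I_i)|/(2(u_i-u_{i-1}))$ on $I_i$. So the image of $\nu_k\chi_{I_i}\,dt$ has a density with $L^s$ norm at most $2c_i|\Gamma(I_i)|^{-1/s'}$, where
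$$c_i=(u_i-u_{i-1})^{1/s'}\|\nu_k\chi_{I_i}\|_s,\qquad\sum c_i\le(2\ell)^{1/s'}\|\nu_k\|_s\le2 .$$
Moreover $\Gamma(I_i)\subset[0,2\Gamma(2t_k)]$ and $|\Gamma(I_i)|\ge G(a)\ge\delta\Gamma(t_k)/2$. Since $\Gamma(\lambda t)\ge\lambda\Gamma(t)$ for $\lambda\ge1$, any choice of one interval $\Gamma(I_i)$ for each $k$ is separated. Theorem 4 and convex combinations now give \eqref{vv}.
\end{proof}

For Theorem 3 we need the following. Let $A_t$ be the diagonal matrix with entries $t^{d_i}$, $d_i\ge1$.

\begin{theoremb}
Let $\sigma_k$ and $\mu_k\ge|\sigma_k|$ be measures supported in $A_{t_k}\{|x|\le C\}$, with $\|\mu_k\|\le C$, $\hat\sigma_k(0)=0$ and
\begin{equation}\label{decay}
|\hat\sigma_k(\xi)|+|\hat\mu_k(\xi)|\le C|A_{t_k}\xi|^{-\epsilon/(N+1)}.
\end{equation}
Then $f\mapsto\sum\sigma_k*f$ is bounded on $L^p$, $1<p<\infty$, uniformly in $N$.
\end{theoremb}

For fixed $N$ this is in \cite{DR}. The uniformity is shown in the proofs of \cite[Propositions 2 and 3 (2)]{S2}, which use only these properties of the measures.

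\begin{proof}[Proof of Theorem $3$ $(1)$]
Consider first the indices with $t_k\ge1$. After a linear change of variables and the removal of vanishing components, the homogeneous parts $q_i$ of highest degree of the components of $\Phi$ are linearly independent. Let $d_i=\deg q_i$. The polynomials
$$y\mapsto\langle\zeta,A_t^{-1}\Phi(ty)\rangle,\qquad|\zeta|=1,\quad t\ge1,$$
together with their limits $\sum\zeta_iq_i$ as $t\to\infty$, form a compact family. None of them is radial. For finite $t$ this is clear from non-resonance. For the limits, note that each nonzero homogeneous part of $\sum\zeta_iq_i$ is the highest part of some $\langle\eta,\Phi\rangle$.

Hence every member of the family has a homogeneous part whose oscillation on $S^{n-1}$ is at least $c$. Let $\|h\|_{\Delta_s}=1$, and define $\mu_k$ like $\sigma_k$, with $|h|$ and $|\Omega|$. H\"older's inequality in $t$ and Lemma \ref{osc} give \eqref{decay}, and Theorem B applies. For $t_k<1$ we argue in the same way with the parts of lowest degree.
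\end{proof}

\section{Counterexamples}

It is classical that $N$ translations can have $L^p(\ell^2)$ norm $N^{|1/p-1/2|}$; see \cite{HV} for related estimates for averages. We choose $h$ so that $N$ dyadic pieces of $T$ act as translations on a periodic envelope, at the cost of a factor $N^{-1/s'}$.

\begin{lemma}\label{test}
Let $p>2$, and suppose that $\|Tf\|_p\le A\|h\|_{\Delta_s}\|f\|_p$ for all $h$ and $f$. Let $H_1,\dots,H_N$, $N\ge8$, be subsets of distinct intervals $[2^j,2^{j+1})$, with $c/N\le\int_{H_k}dt/t\le1/N$. Suppose that there are $\eta,\xi_k\in\R^d$, $\eta\neq0$, such that for $t\in H_k$
\begin{gather}
\dist(\langle\eta,\Phi(t\theta)\rangle-k/N,\Z)\le1/N\quad\text{for }\theta\in\operatorname{supp}\Omega,\label{a}\\
|m_k(t)|\ge c,\quad\text{where }m_k(t)=\int e(-\langle\xi_k,\Phi(t\theta)\rangle)\Omega(\theta)\,d\sigma(\theta).\label{b}
\end{gather}
Then $A\ge c'N^{1/2-1/p-1/s'}$, where $c'$ depends only on $c$, $p$ and $d$.
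\end{lemma}

\begin{proof}
Let $T_k$ be the operator with radial factor $N^{1/s}\chi_{H_k}\overline{m_k}/|m_k|$. Every sum $\sum\pm T_k$ has norm at most $A$. For independent random signs $\epsilon_k,\epsilon_k'$,
$$\sum\langle T_kf_k,g_k\rangle=\mathbb E\Big\langle\Big(\sum\epsilon_k\epsilon_k'T_k\Big)\sum\epsilon_if_i,\sum\epsilon_j'g_j\Big\rangle .$$
So Khintchine's inequality and duality give
$$\Big\|\Big(\sum|T_kf_k|^2\Big)^{1/2}\Big\|_p\le CA\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_p .$$
Let $f_k(x)=e(\langle\xi_k,x\rangle)$ if $|x|\le2R$ and $\dist(\langle\eta,x\rangle+k/N,\Z)\le2/N$, and let $f_k(x)=0$ otherwise. Then $\sum|f_k|^2\le5$. If $R$ is large, $|x|\le R$ and $\dist(\langle\eta,x\rangle,\Z)\le1/N$, then by \eqref{a} and \eqref{b}
$$|T_kf_k(x)|=N^{1/s}\int_{H_k}|m_k(t)|\,dt/t\ge c^2N^{-1/s'}\quad\text{for every }k.$$
The proportion of such $x$ in the ball $|x|\le R$ tends to $2/N$ as $R\to\infty$, and the lemma follows.
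\end{proof}

We verify the hypotheses for all large $N$, with $c$ independent of $N$. In Theorems 1 and 3 the kernel $\Omega$ will be fixed, and in Theorem 2 it will stay bounded in $H^1$.

This is enough. By the $L^2$ bound in Theorem A, the $L^p$ norm of $T$ is a lower semicontinuous function of $h\in\Delta_s$, or of $(h,\Omega)\in\Delta_s\times H^1$. If $1/2-1/p>1/s'$, then by Lemma \ref{test} and linearity (or bilinearity) it is unbounded on every ball. By Baire's theorem there is a point at which it is infinite for all such rational $p$. Duality and interpolation then exclude every $p$ outside \eqref{range}.

The sets $H_k$ will be obtained from the Riemann--Lebesgue lemma. If $\psi$ maps the measure $dt/t$ on a compact interval $I\subset(0,\infty)$ to an absolutely continuous measure, then as $\lambda\to\infty$ the relative measure in $I$ of
\begin{equation}\label{H}
\{t\in I:\dist(\lambda\psi(t)-k/N,\Z)\le1/(2N)\}
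\end{equation}
tends to $1/N$.

\begin{proof}[Proof of Theorem $1$ $(2)$]
The Fourier transform $\tau$ of $\Omega\,d\sigma$ is not identically zero. So there are $\xi_0$ and $c\in(0,1)$ with $|\tau(t\xi_0)|\ge c$ for $1\le t\le1+c$. Take $\xi_k=(2^{-k}\xi_0,0)$ and $\eta=(0,\lambda)$. Let $H_k$ be the set \eqref{H} with $\psi=\Gamma$, $I=2^k[1,1+c]$ and $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem $2$ $(2)$]
Let $Q=\langle v,\Phi\rangle$ be a component of $\Phi$ which is not radial, and let $Q_j$ be its non-radial homogeneous part of highest degree $j$. Choose $\theta_0\in S^{n-1}$ where neither $Q_j$ nor its tangential gradient vanishes. For small $\rho$ there is $\theta_1$ at distance $\rho$ from $\theta_0$ such that $b=Q_j(\theta_1)-Q_j(\theta_0)\ge c\rho$. Let $B_i$ be the cap with center $\theta_i$ and radius $\kappa\rho$, and put $\Omega=(\chi_{B_0}-\chi_{B_1})/\sigma(B_0)$. Its $H^1$ norm is bounded in terms of $\kappa$ and $n$.

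Put $r_k=2^{k_0+k}$, $I_k=r_k[1,2^{1/j}]$ and $\xi_k=v/(4br_k^j)$. For $t\in I_k$,
$$\langle\xi_k,\Phi(t\theta)-\Phi(t\theta_0)\rangle=
\begin{cases}O(\kappa),&\theta\in B_0,\\ (t/r_k)^j/4+O(\kappa+2^{-k_0}),&\theta\in B_1.\end{cases}$$
Fix $\kappa$ small and $k_0$ large. Then $|m_k|\ge1$ on $I_k$, for all $k\ge1$ and all small $\rho$.

Given $N$, define $H_k$ by \eqref{H} with $I=I_k$, with the nonconstant polynomial $\psi(t)=Q(t\theta_0)$, and with $\lambda$ large. Let $\eta=\lambda v$. Finally take $\rho$ so small that \eqref{a} holds.
\end{proof}

\begin{proof}[Proof of Theorem $3$ $(2)$]
Suppose that the highest part of $\langle\eta_0,\Phi\rangle$ is $|y|^{2m}$. Keep $v$, $Q_j$ and $r_k$ from the last proof. Let $\Omega$ be $Q_j$ minus its mean on the sphere, and let $\xi_k=\kappa r_k^{-j}v$. As $k_0\to\infty$, uniformly for $u\in[1,2]$,
$$|m_k(r_ku)|\to\Big|\int e(-\kappa u^jQ_j)\,\Omega\,d\sigma\Big|=2\pi\kappa u^j\|\Omega\|_2^2+O(\kappa^2).$$
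This gives \eqref{b} for a small fixed $\kappa$. Given $N$, let $2^{-k_0}H_k$ be the set \eqref{H} with $\psi(t)=t^{2m}$, $I=[2^k,2^{k+1}]$ and $\lambda$ large. Put $\eta=\lambda2^{-2mk_0}\eta_0$. Then \eqref{a} holds when $k_0$ is large. If instead the lowest part is radial, we take for $Q_j$ the non-radial part of lowest degree and let $k_0\to-\infty$.
\end{proof}

\section{A vector valued inequality on the line}

We now prove Theorem 4. All functions in this section are non-negative. Put $q=s'/2$, so that
$$1/s=1/2+1/p,\qquad1/q+2/p=1 .$$
Let $w\ne0$ be a finite linear combination of indicators of dyadic intervals in $[0,\infty)$. By duality and translation invariance, it is enough to find $W$ such that
\begin{equation}\label{goal}
\|W\|_q\le C\|w\|_q,\qquad\int(\nu_k*f)^2w\le\int f^2W\quad\text{for all $k$ and $f$}.
\end{equation}
Write $\|g\|_E=(\int_Eg^2w)^{1/2}$. Let $Y(E)$ be the least number such that
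\begin{equation}\label{Y}
\|\nu*f\|_E\le Y(E)^{1/(2q)}\|\nu\|_s\|f\|_2\quad\text{for all $\nu$ and $f$}.
\end{equation}
The set function $Y^{1/q}$ is monotone and subadditive. By the inequalities of H\"older and Young, $Y(E)\le\int_Ew^q$.

Our first lemma says that in \eqref{Y} only the part of $\nu$ whose local mass matches $Y$ is significant.

\begin{lemma}\label{match}
Let $\mathcal I$ be a family of disjoint dyadic intervals with $\sum_{\mathcal I}Y(I)\le1$. Let $\|\nu\|_s=\|f\|_2=1$ and $R\ge1$. For $I\in\mathcal I$, let $\nu_I$ be the restriction of $\nu$ to the union of the dyadic intervals $D$ with $|D|=|I|$ and $\int_D\nu^s\notin(Y(I)/R,\,RY(I))$. Then
$$\sum_{\mathcal I}\|\nu_I*f\|_I^2\le CR^{-\kappa}.$$
\end{lemma}

\begin{proof}
Fix $I$ with $Y=Y(I)>0$, and put $\alpha_D=\int_D\nu^s$. By \eqref{Y},
\begin{equation}\label{loc}
\|(\nu\chi_D)*f\|_I\le Y^{1/(2q)}\alpha_D^{1/p}\alpha_D^{1/2}\|f\chi_{I-D}\|_2 .
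\end{equation}
By the Schwarz inequality, the sum over the $D$ with $\alpha_D\le Y/R$ is at most $CY^{1/2}R^{-1/p}$.

For the other $D$, put $\phi(y)=\int_{D\cap(I-y)}\nu^s$ and $M_D=\int f^2\phi=\int_I(\nu^s\chi_D)*f^2$. For $i\ge0$ let $F_i=\{2^{-i-1}\alpha_D<\phi\le2^{-i}\alpha_D\}$. Each set $D\cap(I-y)$ is an initial or a final segment of $D$. Hence the union of these sets over $y\in F_i$ has $\nu^s$-mass at most $2^{1-i}\alpha_D$, and the set $\{\phi=0\}$ contributes nothing. Therefore
\begin{align*}
\|(\nu\chi_D)*f\|_I&\le Y^{1/(2q)}\sum_i(2^{1-i}\alpha_D)^{1/s}\|f\chi_{F_i}\|_2\\
&\le CY^{1/(2q)}\alpha_D^{1/p}M_D^{1/2}=C(Y/\alpha_D)^{1/(2q)}(\alpha_DM_D)^{1/2}.
\end{align*}
The sum over the $D$ with $\alpha_D\ge RY$ is at most $CR^{-1/(2q)}(\int_I\nu^s*f^2)^{1/2}$. We square both bounds and sum over $I$, using $\int\nu^s*f^2=1$.
\end{proof}

If $R=1$, then $\nu_I=\nu$. By homogeneity in $w$, it follows that for disjoint dyadic intervals $I$ contained in a set $E$
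\begin{equation}\label{sub}
Y(E)\le C\sum Y(I)+C\int_{E\setminus\bigcup I}w^q .
\end{equation}

Let $\mu$ be a measure, or the set function $Y$. A pair of dyadic intervals $D\supset D'$ is a \emph{step} for $\mu$ if
$$0<\mu(D')\le\frac{\mu(D)}2\quad\text{and}\quad\frac{\mu(D')}{|D'|}\ge2\,\frac{\mu(D)}{|D|}.$$
An \emph{$m$-staircase} is a chain $D_0\supset\dots\supset D_m$ of consecutive steps. In the next lemma dyadic intervals have length at least $1$, they are identified with their integer points, and $|\cdot|$ is the cardinality of a set.

\begin{lemma}\label{add}
For every $\eta>0$ there is $m$ with the following property. Let $\mu$ be a probability measure on $\Z$. Let $a,b$ be finitely supported sequences with $a(j)^s\le\mu(\{j\})$ and $\|b\|_2\le1$. If every point of the support of $a$ lies in the last interval of an $m$-staircase for $\mu$, then $\|a*b\|_p\le\eta$.
\end{lemma}

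We use the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality in the following combined form (see \cite[Chapters 2 and 6]{TV}). If $x_1+x_2=x_3+x_4$ has at least $c|A'|^3$ solutions in a finite set $A'\subset\Z$, then some $A\subset A'$ satisfies $|A|\ge|A'|/K$ and $|A+A+A-A-A|\le K|A|$, where $K$ depends only on $c$. The link between Young's inequality and additive structure goes back to Fournier \cite{Fo}, and the first part of our proof follows Christ \cite{Ch}.

\begin{proof}
Suppose that $\langle a*b,u\rangle>\eta$ with $\|u\|_{p'}=1$. We bound $m$ in terms of $\eta$.

Order the support of $a$ by decreasing values, and let $A_i$ consist of the points with rank in $[2^i,2^{i+1})$. The numbers $\alpha_i=2^{i/s}\max_{A_i}a$ have bounded $\ell^s$ norm. Define $B_j,\beta_j$ from $b$ and $U_k,\gamma_k$ from $u$ likewise, with the exponents $2$ and $p'$. The equation $x+y=z$ has at most $2^{i+j+k-\max(i,j,k)}$ solutions in $A_i\times B_j\times U_k$. Since $1/s'+1/2+1/p=1$, we get
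$$t_{ijk}:=\langle(a\chi_{A_i})*(b\chi_{B_j}),u\chi_{U_k}\rangle\le\alpha_i\beta_j\gamma_k2^{-\kappa(|i-j|+|i-k|)}.$$
H\"older's inequality with exponents $2s,4,2p'$ gives $\sum t_{ijk}^{1/2}\le C$. So some $t_{ijk}$ is at least $c\eta^2$, and for this triple $|i-j|+|i-k|\le C(\eta)$.

Remove from $A_i$ the points where $a<c'\eta^22^{-i/s}$. For small $c'$ this costs at most half of $t_{ijk}$. If $A'$ is the remaining set, then $x+y=z$ has at least $c(\eta)4^i$ solutions in $A'\times B_j\times U_k$. Two applications of the Schwarz inequality give at least $c(\eta)8^i$ solutions of $x_1+x_2=x_3+x_4$ in $A'$. We thus obtain $K=K(\eta)\geq1$ and a set $A$ in the support of $a$ such that, with $H=A-A$,
$$|A+H+H|\le K|A|,\qquad\mu(\{x\})\ge1/(K|A|)\quad(x\in A).$$

Put $N(\ell)=|H\cap[-\ell,\ell]|$. There is $x_0\in A$ such that every dyadic $D\ni x_0$ satisfies
$$|A|\mu(D)+|(A+H)\cap D|\le2K|A\cap D| .$$
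Otherwise we could sum the opposite inequality over a disjoint cover of $A$ and reach a contradiction. Let $D\ni x_0$. Considering the two halves of $D$, we see that $|A\cap D|\le2N(|D|/2)$. Also, one of the sets $x_0\pm(H\cap[0,|D|/2])$ lies in $D$, so $N(|D|/2)\le2|(A+H)\cap D|$. Hence, with constants depending on $K$,
\begin{equation}\label{profile}
|A|\mu(D)\approx N(|D|/2)\quad\text{for all dyadic }D\ni x_0 .
\end{equation}

We describe $N$ by an ordered version of Ruzsa's covering argument. Run through $H+H$ in order of increasing absolute value, and select $x$ if $x+A$ is disjoint from the translates already selected. The selected set $X$ contains $0$ and has at most $K$ elements. Every $y\in H+H$ belongs to $x+H$ for some $x\in X$ with $|x|\le|y|$. In particular,
\begin{equation}\label{HH}
|(H+H)\cap[-\ell,\ell]|\le KN(2\ell).
\end{equation}

Let $r<r'$ be consecutive values of $|x|$, $x\in X$, with $r'=\infty$ after the last one. Let $g$ be the least element of $H$ exceeding $2r$, or $g=\infty$ if there is none. Then $N$ is constant on $[2r,g)$. If $y\in H$ and $0\le y<r'-g$, then $y+g$ is within distance $r<g/2$ of $H$. Starting from $y=0$, we find that $H$ meets every interval $[t,t+2g]$ with $0\le t<r'-g$.

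Now let $g\le\ell$ and $16\ell\le\ell'<r'$. Then $H\cap[0,\ell'/4]$ contains at least $c\ell'/\ell$ points at mutual distances greater than $2\ell$. The translates of $H\cap[-\ell,\ell]$ by these points are disjoint subsets of $(H+H)\cap[-\ell'/2,\ell'/2]$. So \eqref{HH} gives
\begin{equation}\label{lin}
N(\ell)/\ell\le CKN(\ell')/\ell' .
\end{equation}
This inequality is trivial whenever $\ell\le\ell'\le16\ell$, and in particular on $[r,2r]$.

Thus $(0,\infty)$ splits into at most $3K$ intervals, on each of which either $N$ is constant or \eqref{lin} holds for all $\ell\le\ell'$. Along a staircase the mass at least halves and the density at least doubles. By \eqref{profile}, a staircase at $x_0$ has at most $C(K)$ terms $D$ with $|D|/2$ in any one of these intervals. This bounds $m$.
\end{proof}

Let $I_0$ be a dyadic interval which contains the support of $w$ and is longer than every $J_k$. The \emph{children} of an interval $I$ are the maximal dyadic $I'$ such that $I\supset I'$ is a step for $Y$. Let $\mathcal S$ consist of $I_0$ and all its descendants. This tree is finite, because by dilation $Y(I)/|I|$ takes a single value on the subintervals of an interval where $w$ is constant.

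\begin{proposition}\label{carl}
We have $\sum_{I\in\mathcal S}Y(I)\le C\|w\|_q^q$.
\end{proposition}

\begin{proof}
Fix $I\in\mathcal S$. Let $\mathcal G_g$ be the $g$-th generation below $I$, and put $S_g=\sum_{\mathcal G_g}Y(I')$. We claim that for every $\epsilon\in(0,1)$ there is $M=M(\epsilon,s)$ such that the union $U$ of $\mathcal G_M$ satisfies
\begin{equation}\label{claim}
Y(U)\le\epsilon\max_{1\le g\le M}S_g .
\end{equation}
Assume this, and put $V=\int_{I\setminus U}w^q$. By \eqref{sub}, $S_g\le C(S_M+V)$ for $g\le M$. Hence $Y(I)\le C_1\epsilon S_M+C_1V$, with $C_1$ independent of $\epsilon$. Take $C_1\epsilon=1/2$ and sum over $I\in\mathcal S$. Each interval occurs in at most one of the sums $S_M$, and each point lies in at most $M$ of the sets $I\setminus U$. The proposition follows.

To prove \eqref{claim}, multiply $w$ by a constant so that $\max S_g=1$. Let $\nu$ and $f$ have compact support, with $\|\nu\|_s=\|f\|_2=1$, and put $d\mu=\nu^s\,dx$. We use parameters $R\ge2$, $\eta>0$ and an integer $L\geq1$. Take $m$ from Lemma \ref{add}, and put
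$$m_1=\lceil\log_2(2R^2)\rceil,\qquad M=2mm_1 .$$
Let $\ell(x)$ be the greatest length of the last interval of an $m$-staircase for $\mu$ at $x$, or $0$ if there is none. It is finite, because $\nu$ has compact support. For $z\in U$ let $I_g(z)\in\mathcal G_g$ contain $z$. We split $\nu*f(z)=\int\nu(x)f(z-x)\,dx$ into the integral $u_1(z)$ over $\ell(x)<|I_M(z)|$ and the remaining part $u_2(z)$.

For $u_1$, say that $g\le M$ is \emph{matched} for $(x,z)$ if the dyadic interval $D_g\ni x$ of length $|I_g(z)|$ satisfies
$$1/R<\mu(D_g)/Y(I_g(z))<R .$$
If $g$ and $g'\ge g+m_1$ are both matched, then $D_g\supset D_{g'}$ is a step for $\mu$. So if more than $M/2$ indices are matched, then $\ell(x)\ge|I_M(z)|$. In the notation of Lemma \ref{match}, it follows that
$$u_1(z)\le\frac2M\sum_{g=1}^M\nu_{I_g(z)}*f(z).$$
Applying that lemma to each $\mathcal G_g$, we get $\|u_1\|_U^2\le CR^{-\kappa}$.

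For $u_2$ we cut a triangular region into rectangles, in the manner of Christ and Kiselev \cite{CK}. Partition $\R$ into sets $P_1,\dots,P_L$ of $\mu$-measure $1/L$, such that $\ell(x)\ge\ell(x')$ if $x\in P_i$, $x'\in P_{i'}$ and $i<i'$. Let $\lambda_i=\inf_{P_i}\ell$, $\lambda_0=\infty$, $\lambda_{L+1}=0$ and $P_{L+1}=\emptyset$. For $0\le i\le L$, let $U_i$ be the union of the $I'\in\mathcal G_M$ with $\lambda_{i+1}<|I'|\le\lambda_i$. On $U_i$ we have
$$u_2\le\nu^i*f+(\nu\chi_{P_{i+1}})*f,\qquad\nu^i=\nu\chi_{P_1\cup\dots\cup P_i}.$$
By \eqref{Y} and \eqref{sub}, $\|(\nu\chi_{P_{i+1}})*f\|_{U_i}^2\le CL^{-2/s}$.

For the first term we may assume that $i\ge1$ and $U_i\ne\emptyset$, so that $\lambda_i$ is a power of $2$. Put $Q_j=[j\lambda_i,(j+1)\lambda_i)$, $a(j)=\|\nu^i\chi_{Q_j}\|_s$ and $b(j)=\|f\chi_{Q_j}\|_2$. If $a(j)>0$, then $Q_j$ lies in the last interval of an $m$-staircase for $\mu$. So $\|a*b\|_p\le\eta$ by Lemma \ref{add}. Each $U_i\cap Q_j$ is a union of members of $\mathcal G_M$, and so $\sum_jY(U_i\cap Q_j)\le C$ by \eqref{sub}. By \eqref{Y} and H\"older's inequality,
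$$\|\nu^i*f\|_{U_i}^2\le\sum_jY(U_i\cap Q_j)^{1/q}\big(a*b(j)+a*b(j-1)\big)^2\le C\eta^2 .$$

Altogether $Y(U)^{1/q}\le C(R^{-\kappa}+L^{1-2/s}+L\eta^2)$. Since $s<2$, we obtain \eqref{claim} by taking $R$ and $L$ large and then $\eta$ small.
\end{proof}

\begin{lemma}\label{gain}
Let $E$ be an interval with $|E|=\delta|J_k|$, $\delta\le1$. There is a function $W_{E,k}$, supported in $E-J_k$, such that
$$\|\nu_k*f\|_E^2\le\int f^2W_{E,k}\quad\text{for all }f,\qquad\|W_{E,k}\|_q\le C\delta^\kappa Y(E)^{1/q}.$$
\end{lemma}

\begin{proof}
Divide $J_k$ into $\lceil1/\delta\rceil$ equal intervals $D$. Let $\alpha_D$ be the fraction of $\int\nu_k^s$ carried by $D$. Recall that $\|\nu_k\|_s^2\le|J_k|^{-1/q}$. As in \eqref{loc}, the Schwarz inequality shows that we can take
$$W_{E,k}=(Y(E)/|J_k|)^{1/q}\sum_D\alpha_D^{2/p}\chi_{E-D}.$$
The sets $E-D$ have bounded overlap, so
$$\|W_{E,k}\|_q^q\le CY(E)\,\delta\sum_D\alpha_D^{2q/p}\le CY(E)\,\delta^{\min(1,2q/p)}.$$
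\end{proof}

\begin{proof}[Proof of Theorem $4$]
Let $\ell_k$ be the power of $2$ with $\ell_k\le|J_k|<2\ell_k$. These numbers are distinct. We split $\int(\nu_k*f)^2w$ over the dyadic $Q\subset I_0$ of length $\ell_k$; for fixed $k$ the sets $Q-J_k$ have bounded overlap. Let $I$ be the smallest member of $\mathcal S$ which contains $Q$.

Suppose first that $Y(Q)\le Y(I)/2$. As $Q$ lies in no child of $I$, we have $Y(Q)/|Q|\le2Y(I)/|I|$. So \eqref{Y} gives
$$\|\nu_k*f\|_Q^2\le(2Y(I)/|I|)^{1/q}\int_{Q-J_k}f^2 .$$
Let $I^*$ be the union of the sets $I-J_k$ with $\ell_k\le|I|$. All these $J_k$ except the last lie in $[-|I|/2,|I|/2]$, so $|I^*|\le5|I|$. The intervals $Q$ of this kind are therefore accounted for by the weight
$$W_0=C\sup_{I\in\mathcal S}(Y(I)/|I|)^{1/q}\chi_{I^*},$$
and $\|W_0\|_q\le C\|w\|_q$ by Proposition \ref{carl}.

Now fix $I\in\mathcal S$, and call a dyadic $Q\subset I$ \emph{heavy} if $Y(Q)>Y(I)/2$. The heavy intervals form a finite tree with root $I$. Let $\Sigma(I)$ be the sum of $Y$ over the children of $I$ plus the integral of $w^q$ over the rest of $I$. Let $\mathcal E$ consist of the maximal non-heavy dyadic subintervals of $I$, together with the heavy intervals which have either no heavy half or two heavy halves. We have
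\begin{equation}\label{E}
\sum_{E\in\mathcal E}Y(E)\le C\Sigma(I).
\end{equation}
For the maximal non-heavy intervals this follows from \eqref{sub}, since they are disjoint and each child of $I$ lies in one of them. It then follows for the leaves of the tree, each of which is the union of two such intervals. Finally, there are fewer branching intervals than leaves, and $Y$ is comparable to $Y(I)$ on all heavy intervals.

Let $Q$ be heavy with $|Q|=\ell_k$. Pass to the heavy half for as long as there is exactly one. This partitions $Q$ into intervals $E\in\mathcal E$, at most two of each length. Let $W_Q$ be the sum of the corresponding functions $W_{E,k}$. Then $W_Q$ is supported in $Q-J_k$ and $\|\nu_k*f\|_Q^2\le\int f^2W_Q$. By Lemma \ref{gain} and H\"older's inequality,
$$\|W_Q\|_q^q\le C\sum_{E\in\mathcal E,\ E\subset Q}(|E|/|Q|)^\kappa Y(E).$$
By \eqref{E}, the sum of these quantities over the heavy $Q$ is at most $C\Sigma(I)$.

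Put $W_1=\sup_k\sum_{|Q|=\ell_k}W_Q$, where $Q$ runs over the intervals not treated in the first case. By bounded overlap and Proposition \ref{carl},
$$\|W_1\|_q^q\le C\sum_Q\|W_Q\|_q^q\le C\sum_{I\in\mathcal S}\Sigma(I)\le C\|w\|_q^q .$$
Thus $W=W_0+W_1$ satisfies \eqref{goal}.
\end{proof}

\begin{remark}
It is essential in Theorem 4 that there be only one kernel for each scale. For $1\le j\le m$ and $2^j\le i<2^{j+1}$, take $\nu_i=2^{-j/s'}\chi_{[-i-1,-i]}$ and $f_i=2^{-j/p}\chi_{[i,i+1]}$. Each $\nu_i$ satisfies the size condition on $[-2^{j+1},-2^j]$, but the two sides of the inequality are comparable to $m^{1/2}$ and $m^{1/p}$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP} A.~Al-Salman and Y.~Pan, \textit{Singular integrals with rough kernels in $L\log L(S^{n-1})$}, J. London Math. Soc. (2) \textbf{66} (2002), 153--174.
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \textit{Interpolation Spaces}, Springer, Berlin, 1976.
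\bibitem{Ch} M.~Christ, \textit{Near-extremizers of Young's inequality for Euclidean groups}, Rev. Mat. Iberoam. \textbf{35} (2019), 1925--1972.
\bibitem{CK} M.~Christ and A.~Kiselev, \textit{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.
\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia, \textit{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.
\bibitem{FP} D.~Fan and Y.~Pan, \textit{Singular integral operators with rough kernels supported by subvarieties}, Amer. J. Math. \textbf{119} (1997), 799--839.
\bibitem{F} R.~Fefferman, \textit{A note on singular integrals}, Proc. Amer. Math. Soc. \textbf{74} (1979), 266--270.
\bibitem{Fo} J.~J.~F.~Fournier, \textit{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.
\bibitem{HV} T.~Hyt\"onen and M.~Veraar, \textit{$R$-boundedness of smooth operator-valued functions}, Integral Equations Operator Theory \textbf{63} (2009), 373--402.
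\bibitem{KWWZ} W.~Kim, S.~Wainger, J.~Wright and S.~Ziesler, \textit{Singular integrals and maximal functions associated to surfaces of revolution}, Bull. London Math. Soc. \textbf{28} (1996), 291--296.
\bibitem{RS} F.~Ricci and E.~M.~Stein, \textit{Harmonic analysis on nilpotent groups and singular integrals I}, J. Funct. Anal. \textbf{73} (1987), 179--194.
\bibitem{S1} S.~Sato, \textit{Estimates for singular integrals and extrapolation}, arXiv:0704.1537.
\bibitem{S2} S.~Sato, \textit{Estimates for singular integrals along surfaces of revolution}, arXiv:0809.3315.
\bibitem{TV} T.~Tao and V.~Vu, \textit{Additive Combinatorics}, Cambridge Univ. Press, Cambridge, 2006.
\end{thebibliography}
\end{document}
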